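\documentclass{amsart}
\usepackage{a4wide, amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Containment in maximal subsemigroups]{Maximal subsemigroups of the full transformation semigroup and the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question of whether every proper subsemigroup of the full transformation semigroup $\Omega^\Omega$ lies in a maximal subsemigroup. We prove that, relative to a large cardinal, it is consistent that the answer is yes when $|\Omega|=\aleph_\omega$. The answer is no whenever $|\Omega|$ is a singular strong limit cardinal and $2^{|\Omega|}=|\Omega|^+$. It follows that a positive answer at a singular strong limit cardinal is equiconsistent with the failure of the singular cardinal hypothesis.

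In the model giving the positive answer, the symmetric group on the same set has a proper subgroup that lies in no maximal subgroup. So the questions for $\Omega^\Omega$ and $\sym(\Omega)$ can have opposite answers.
\end{abstract}

\maketitle

\section{Introduction}

A proper subsemigroup of a semigroup is \emph{maximal} if no other proper subsemigroup contains it. We call a semigroup \emph{dually atomic} if each of its proper subsemigroups lies in a maximal one. Equivalently, a subset generates the semigroup if and only if no maximal subsemigroup contains it. This is the property that turns a list of maximal subsemigroups into a test for generation.

Let $\Omega$ be an infinite set, let $\Omega^\Omega$ be the semigroup of all mappings on $\Omega$, and let $\sym(\Omega)$ be the symmetric group. Gavrilov \cite{Gav} and Pinsker \cite{Pin} found the maximal subsemigroups of $\Omega^\Omega$ containing $\sym(\Omega)$. East, Mitchell, and P\'eresse \cite{EMP} did the same for the stabilisers of finite sets, ultrafilters, and finite partitions, and Hampenberg and P\'eresse \cite{HP} obtained analogous results for the symmetric inverse monoid. East, Mitchell, and P\'eresse also asked whether $\Omega^\Omega$ is dually atomic. They showed that a proper subsemigroup lies in a maximal one if it has at most $|\Omega|$ elements, or if it generates $\Omega^\Omega$ together with finitely many mappings.

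The corresponding question for subgroups of $\sym(\Omega)$ is due to P.~M.~Neumann. Sufficient conditions were given in \cite{MN, MP}, and Baumgartner, Shelah, and Thomas \cite{BST} constructed a counterexample under an additional set theoretic hypothesis. Goldstern and Shelah \cite{GS} gave a counterexample for clones on a countable set, assuming the continuum hypothesis. The expectation expressed in \cite{EMP} is that the theorem of \cite{BST} has an analogue for $\Omega^\Omega$.

In this paper we study the question when $|\Omega|$ is singular. The principal result is that $\Omega^\Omega$ can be dually atomic when $|\Omega|=\aleph_\omega$ (Theorem \ref{positive}). We know of no earlier positive answer for an uncountable set. The proof starts from a large cardinal, and for strong limit cardinals this cannot be avoided: the expected counterexample exists at every singular strong limit cardinal where the singular cardinal hypothesis holds (Theorem \ref{negative}). This gives the exact consistency strength (Corollary \ref{strength}). We also show that the answer to Neumann's question is negative at $\aleph_\omega$ in the model of Theorem \ref{positive} (Theorem \ref{group}).

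The proof of Theorem \ref{positive} rests on the gap between $\lambda^+$ and $2^\lambda=\lambda^{++}$, where $\lambda=|\Omega|$. A subsemigroup $S$ that lies in no maximal subsemigroup must contain injections into essentially every subset of size $\lambda$, and in particular into sets that encode a prescribed $A\subseteq\lambda$. In the model, $\lambda^+$ pairs of mappings suffice to decode all of these injections. Hence one pair decodes $\lambda^{++}$ of the sets $A$, and this turns out to be enough to generate $\Omega^\Omega$ from $S$ and a finite set. The model itself is Woodin's model for the failure of the singular cardinal hypothesis at $\aleph_\omega$, which builds on Magidor \cite{Mag}, with the optimal hypothesis supplied by Gitik \cite{Git89}. The counterexamples follow the general plan of \cite{BST}: generators are added in $2^\lambda$ steps, while a chain is kept proper.

The main theorems are stated in Section \ref{statements}. Section \ref{containment} contains two general lemmas on containment, and Section \ref{inverses} contains the decoding argument. Theorems \ref{positive}, \ref{negative}, and \ref{group} are proved in Sections \ref{proof_positive}, \ref{proof_negative}, and \ref{proof_group}. Only Section \ref{proof_positive} uses forcing. Our methods leave the following questions open.

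\begin{question}
Is it consistent that $|\Omega|$ is singular and every proper subgroup of $\sym(\Omega)$ lies in a maximal subgroup?
\end{question}

\begin{question}
Is it consistent that $|\Omega|$ is inaccessible and $\Omega^\Omega$ is dually atomic?
\end{question}

\section{Statements of the Main Theorems}\label{statements}

We work in ZFC. Mappings on $\Omega$ and its subsets are written on the right and composed from left to right; auxiliary functions are written on the left, with brackets. A \emph{moiety} of $\Omega$ is a subset $\Sigma$ with $|\Sigma|=|\Omega\setminus\Sigma|$. A cardinal $\lambda$ is a \emph{strong limit} if $2^\mu<\lambda$ for all $\mu<\lambda$. By the \emph{singular cardinal hypothesis} we mean the statement that $2^\lambda=\lambda^+$ for every singular strong limit $\lambda$. The Mitchell order of a measurable cardinal $\kappa$ is denoted by $o(\kappa)$. ``Almost all $n$'' means all but finitely many $n<\omega$. Other set theoretic terminology follows \cite{Jech}.

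\subsection{A positive answer}

\begin{main}\label{positive}
Suppose that the existence of a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$ is consistent. Then it is consistent that $\aleph_\omega$ is a strong limit, that $2^{\aleph_\omega}=\aleph_{\omega+2}$, and that, for $|\Omega|=\aleph_\omega$, every proper subsemigroup of $\Omega^\Omega$ is contained in a maximal subsemigroup.
\end{main}

\subsection{A negative answer}

\begin{main}\label{negative}
If $|\Omega|$ is a singular strong limit cardinal and $2^{|\Omega|}=|\Omega|^+$, then some proper subsemigroup of $\Omega^\Omega$ is contained in no maximal subsemigroup.
\end{main}

Gitik \cite{Git91} proved that if the singular cardinal hypothesis fails, then there is an inner model with a measurable cardinal $\kappa$ such that $o(\kappa)=\kappa^{++}$. So the two theorems have the following consequence.

\begin{cor}\label{strength}
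The following are equiconsistent:
\begin{enumerate}
\item[\rm (i)] there is a measurable cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$;
\item[\rm (ii)] $\aleph_\omega$ is a strong limit and $\Omega^\Omega$ is dually atomic when $|\Omega|=\aleph_\omega$;
\item[\rm (iii)] $\Omega^\Omega$ is dually atomic for some set $\Omega$ of singular strong limit cardinality.
\end{enumerate}
\end{cor}

\subsection{The symmetric group}

\begin{main}\label{group}
Suppose that $\aleph_\omega$ is a strong limit, that $2^{\aleph_\omega}=\aleph_{\omega+2}$, and that $|\Omega|=\aleph_\omega$. Then some proper subgroup of $\sym(\Omega)$ is contained in no maximal subgroup.
\end{main}

In particular, Theorem \ref{group} applies in the model of Theorem \ref{positive}.

\section{Containment}\label{containment}

The \emph{relative rank} of $S\subseteq\Omega^\Omega$ is the least cardinality of a set $F$ such that the semigroup $\genset{S,F}$ equals $\Omega^\Omega$. If $\Sigma\subseteq\Omega$, then we identify $\sym(\Sigma)$ with the pointwise stabiliser of $\Omega\setminus\Sigma$. We require the following known results.

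\begin{prop}\label{known}
Let $\Omega$ be an infinite set.
\begin{enumerate}
\item[\rm (i)] A proper subsemigroup of $\Omega^\Omega$ of finite relative rank lies in a maximal subsemigroup \cite[Proposition 3.3]{EMP}.
\item[\rm (ii)] The relative rank of $\sym(\Omega)$ is $2$ \cite[Theorem 3.3]{HRH}.
\item[\rm (iii)] $\sym(\Omega)$ is not the union of a chain of at most $|\Omega|$ proper subgroups \cite[Theorem 1.1]{MN}.
\item[\rm (iv)] If $\Sigma$ is a moiety, then $\sym(\Omega)$ is generated as a group by $\sym(\Sigma)$ and one further element \cite[Lemma 2.4]{MN}.
\end{enumerate}
\end{prop}

The next lemma is a standard consequence.

\begin{lem}\label{rank}
If the relative rank of $S\subseteq\Omega^\Omega$ is at most $|\Omega|$, then it is finite.
\end{lem}
\begin{proof}
Suppose that the relative rank is an infinite cardinal $\mu\leq|\Omega|$, witnessed by $\set{f_\beta}{\beta<\mu}$. For $\alpha<\mu$, let $T_\alpha$ be the monoid generated by $S$ and $\set{f_\beta}{\beta<\alpha}$. The groups of units of the $T_\alpha$ form a chain with union $\sym(\Omega)$. By Proposition \ref{known}(iii), some $T_\alpha$ contains $\sym(\Omega)$. By part (ii), $S$ has relative rank at most $|\alpha|+3<\mu$, a contradiction.
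\end{proof}

The proof of the following lemma adapts that of \cite[Proposition 3.3(ii)]{EMP}.

\begin{lem}\label{injections}
Let $S$ be a proper subsemigroup of $\Omega^\Omega$ that lies in no maximal subsemigroup, and let $Z$ be a moiety of $\Omega$. Then there is an injective $a\in S$ such that $|\Omega a\setminus Z|\leq 1$.
\end{lem}
\begin{proof}
We may assume that there is an injection $g\in\Omega^\Omega\setminus S$. Let $T$ consist of the mappings that are constant on $\Omega\setminus Z$. If $e$ is an injection with image $Z$, then $eT=\Omega^\Omega$. So $\genset{S,T}$ has finite relative rank, and Proposition \ref{known}(i) implies that $\genset{S,T}=\Omega^\Omega$. Hence $g=atw$ for some $a\in S\cup\{1\}$, $t\in T$, and $w\in\Omega^\Omega$. Since $at$ is injective, $a$ is injective and $|\Omega a\setminus Z|\leq1$. In particular, $a\neq 1$, and so $a\in S$.
\end{proof}

\section{Inverses of injective mappings}\label{inverses}

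Throughout this section, $\rho_0<\rho_1<\cdots$ are uncountable regular cardinals with supremum $\lambda$. We write $\sigma_n=2^{\rho_n}$ and assume that
\begin{equation}\label{arith}
2^{<\rho_n}=\rho_n\quad\text{and}\quad\sigma_n^+<\rho_{n+1}\quad\text{for all }n.
\end{equation}
Let $\Omega_n=H(\rho_n)$ be the collection of sets whose transitive closure has size less than $\rho_n$, and let $\Omega=\bigcup_n\Omega_n$. Then $|\Omega_n|=\rho_n$ and $|\Omega|=\lambda$, and every subset of $\Omega_n$ of size less than $\rho_n$ is an element of $\Omega_n$. We denote by $\ell(x)$ the least $n$ such that $x\in\Omega_n$.

A \emph{box} is a sequence $D=(D_n)_{n<\omega}$ with $D_n\subseteq\Omega_{n+1}$ and $|D_n|\leq\sigma_n$. It \emph{captures} $(y_n)\in\prod_n\Omega_{n+1}$ if $y_n\in D_n$ for almost all $n$. Our second standing assumption is:
\begin{equation}\label{cover}
\text{there is a set $\mathcal D$ of $\lambda^+$ boxes such that every element of $\textstyle\prod_n\Omega_{n+1}$ is captured by one of them.}
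\end{equation}
The aim is to show that $\lambda^+$ mappings suffice to invert every injection on a set of size $\lambda$. We begin by compressing small sets.

\begin{lem}\label{one_step}
There are mappings $r^\beta_l:\Omega_{l+1}\to\Omega_l$, for $\beta<\lambda^+$ and $l<\omega$, with the following property. If $W_l\subseteq\Omega_{l+1}$ and $|W_l|<\rho_l$ for all $l$, then there is $\beta$ such that $r^\beta_l$ is injective on $W_l$ for almost all $l$.
\end{lem}
\begin{proof}
We define one sequence $(r_l)$ for each pair $D,E\in\mathcal D$. The union of those members of $D_l$ that have size less than $\rho_l$ has size at most $2^{\rho_l}$. Choose $c_l:\Omega_{l+1}\to\mathcal P(\rho_l)$ that is injective on this union. For $l\geq1$, choose $\eta_l<\rho_l$ above all the ordinals in $E_{l-1}$, and put $zr_l=c_l(z)\cap\eta_l$. Let $r_0$ be arbitrary.

Given $(W_l)$, choose $D$ that captures it. For almost all $l$ the function $c_l$ is injective on $W_l$. Since $\rho_l$ is regular, there is then $\xi_l<\rho_l$ such that the sets $c_l(z)\cap\xi_l$, for $z\in W_l$, are distinct. Put $\xi_l=0$ for the remaining $l$, and choose $E$ that captures $(\xi_{l+1})_{l<\omega}$. Then $\eta_l>\xi_l$ for almost all $l$, as required.
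\end{proof}

\begin{lem}\label{many_steps}
There are mappings $h^\alpha_n:\Omega\to\Omega_{n+1}$, for $\alpha<\lambda^+$ and $n<\omega$, with the following property. If $Y_0\subseteq Y_1\subseteq\cdots\subseteq\Omega$ and $|Y_n|<\rho_{n+1}$ for all $n$, then there is $\alpha$ such that $h^\alpha_n$ is injective on $Y_n$ for almost all $n$.
\end{lem}
\begin{proof}
Write each $\alpha<\lambda^+$ as an increasing union of sets $P^\alpha_n$ with $|P^\alpha_n|\leq\rho_n$. Given $n$ and $z\in\Omega$, let $j\geq0$ be least such that $z\in\Omega_{n+j+1}$. Define $zh^\alpha_n$ to be the pair consisting of $j$ and the list, in lexicographic order of the indices, of the elements
\[
z\,r^{\beta_0}_{n+j}\,r^{\beta_1}_{n+j-1}\cdots r^{\beta_{j-1}}_{n+1}\qquad(\beta_0,\ldots,\beta_{j-1}\in P^\alpha_n).
\]
When $j=0$ the only entry is $z$. The list has length less than $\rho_n^+$ and its entries lie in $\Omega_{n+1}$, and so $zh^\alpha_n\in\Omega_{n+1}$.

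Given $(Y_n)$, we choose $\alpha_i<\lambda^+$ by recursion on $i<\omega_1$. Let $W^i_0=\emptyset$ and, for $l\geq1$, let $W^i_l$ consist of the elements
\[
z\,r^{\beta_0}_{l+k}\cdots r^{\beta_{k-1}}_{l+1}\qquad\big(k\geq0,\ z\in Y_{l-1}\cap\Omega_{l+k+1},\ \beta_0,\ldots,\beta_{k-1}\in\set{\alpha_{i'}}{i'<i}\big).
\]
Then $W^i_l\subseteq\Omega_{l+1}$ and $|W^i_l|<\rho_l$. By Lemma \ref{one_step}, we can choose $\alpha_i$ such that $r^{\alpha_i}_l$ is injective on $W^i_l$ for almost all $l$.

Let $\alpha<\lambda^+$ exceed every $\alpha_i$. By the pigeonhole principle there are $m<\omega$ and $i_0<i_1<\cdots$ such that, for every $k$, the ordinal $\beta_k=\alpha_{i_k}$ belongs to $P^\alpha_m$, and $r^{\beta_k}_l$ is injective on $W^{i_k}_l$ for all $l\geq m$. Suppose that $n\geq m$ and that $z,z'\in Y_n$ are distinct and give the same value of $j$. Apply $r^{\beta_0}_{n+j},\ldots,r^{\beta_{j-1}}_{n+1}$ to $z$ and $z'$ in turn. After $k<j$ steps both images lie in $W^{i_k}_{n+j-k}$, where the next mapping is injective. So the final images are distinct, and $zh^\alpha_n\neq z'h^\alpha_n$.
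\end{proof}

\begin{prop}\label{decode}
There is a set $\mathcal E$ of at most $\lambda^+$ pairs of elements of $\Omega^\Omega$ such that, for every injective $a\in\Omega^\Omega$, some $(e,d)\in\mathcal E$ satisfies
\[
ead=1\quad\text{and}\quad wea\notin\Omega_{\ell(w)}\text{ for all }w\in\Omega.
\]
\end{prop}
\begin{proof}
We define one pair for each $\alpha<\lambda^+$, $D\in\mathcal D$, and $m<\omega$. Let $L_n$ be the set of ordinals less than $\sigma_n^+$. Let $Q_n$ be the set of those pairs $(\varphi,B)\in D_n$ in which $\varphi$ is an injection from $L_n$ to $\Omega$ and $|B|\leq\rho_n$. For $x\in L_n$, put $xQ_n=\set{x\varphi}{(\varphi,B)\in Q_n}$.

Each $xQ_n$ has at most $\sigma_n$ elements, and each point of $\Omega$ lies in $xQ_n$ for at most $\sigma_n$ values of $x$. Hence we can choose by recursion a set $X_n\subseteq L_n\setminus\rho_n$ of size $\rho_n$ such that the sets $xQ_n$, for $x\in X_n$, are disjoint from each other and from every $B$ occurring in $Q_n$. The sets $X_n$ are pairwise disjoint by \eqref{arith}.

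Let $e$ be an injection such that $we\in X_{\max\{m,\ell(w)\}}$ for all $w\in\Omega$. Given $z\in\Omega$, suppose that there is a largest $n$ such that $zh^\alpha_n\in xQ_n$ for some $x\in X_n$. This $x$ is unique, and if $x=we$, then we put $zd=w$. In all other cases we put $zd=z$.

Now let $a$ be injective. By Lemma \ref{many_steps}, there is $\alpha$ such that $h^\alpha_n$ is injective on $L_na$ for almost all $n$. Define
\[
\varphi_n=(ah^\alpha_n)|_{L_n}\quad\text{and}\quad B_n=\big(\Omega_n\cup\set{\xi a}{\xi<\rho_n}\big)h^\alpha_n.
\]
Then $(\varphi_n,B_n)\in\Omega_{n+1}$. By \eqref{cover}, we can choose $D$ and $m$ so that $(\varphi_n,B_n)\in Q_n$ for all $n\geq m$. Let $(e,d)$ be the pair defined from $\alpha$, $D$, and $m$.

Let $w\in\Omega$, and put $n=\max\{m,\ell(w)\}$, $x=we$, and $z=xa$. Then $zh^\alpha_n=x\varphi_n\in xQ_n$. In particular, $zh^\alpha_n\notin B_n$, and so $z\notin\Omega_n$. If $k>n$, then $x<\rho_k$. Thus $zh^\alpha_k\in B_k$, and so $zh^\alpha_k\notin x'Q_k$ for all $x'\in X_k$. Therefore $zd=w$.
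\end{proof}

For $A\subseteq\lambda$, define $k_A\in\Omega^\Omega$ by
\[
wk_A=(w,\,A\cap\rho_{\ell(w)}).
\]

\begin{cor}\label{keys}
Let $S$ be a proper subsemigroup of $\Omega^\Omega$ that lies in no maximal subsemigroup, and let $\mathcal A$ be a set of $\lambda^{++}$ subsets of $\lambda$. Then there are $f,g\in\Omega^\Omega$ such that $k_A\in fSg$ for $\lambda^{++}$ of the sets $A\in\mathcal A$.
\end{cor}
\begin{proof}
For each $x\in\Omega$, fix an injection $\iota_x\in\Omega^\Omega$ whose image omits $x$. For each $(e,d)\in\mathcal E$, fix $d'\in\Omega^\Omega$ that sends every pair $z=(\xi,B)$ with $B\subseteq\xi<\lambda$ to $(zd,\,B\cap\rho_{\ell(zd)})$.

Let $A\in\mathcal A$. The set $Z_A=\set{(\xi,A\cap\xi)}{\xi<\lambda}$ is a moiety of $\Omega$. By Lemma \ref{injections}, there are $a\in S$ and $x\in\Omega$ such that $\iota_xa$ is an injection into $Z_A$. Let $(e,d)$ be given by Proposition \ref{decode} for $\iota_xa$. If $w\in\Omega$, then $we\iota_xa$ is a pair $(\xi,A\cap\xi)$ outside $\Omega_{\ell(w)}$, and so $\xi\geq\rho_{\ell(w)}$. Hence $k_A=(e\iota_x)ad'$. There are at most $\lambda^+$ pairs $(e\iota_x,d')$, and so one of them occurs for $\lambda^{++}$ sets $A$.
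\end{proof}

\section{A positive answer -- the proof of Theorem \ref{positive}}\label{proof_positive}

\subsection{The ground model}

We use two known results. By Gitik \cite{Git89}, the hypothesis of Theorem \ref{positive} gives a model $V_0$ of GCH with a $(\kappa,\kappa^{++})$-extender embedding $j_0:V_0\to M_0$ such that $M_0$ is closed under $\kappa$-sequences and computes $\kappa^{++}$ correctly. By a theorem of Woodin, $V_0$ has a cofinality preserving generic extension $V$ in which $2^\rho=\rho^{++}$ for every inaccessible $\rho\leq\kappa$, and in which $j_0$ extends to a definable elementary embedding $j^*:V\to M^*$; see \cite[Section 25]{Cum} and \cite{BenS}.

We work in $V$. Let $U$ be the normal measure derived from $j^*$, let $j:V\to M$ be its ultrapower embedding, and let $k:M\to M^*$ be the factor embedding. We write $[g]$ for the element of $M$ represented by $g$, and $I$ for the set of inaccessible cardinals below $\kappa$. Fix a bijection $b:\kappa\to V_\kappa$ such that $b[\rho]=V_\rho$ for all $\rho\in I$.

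\begin{lem}\label{width}
The model $M$ computes $\kappa^+$ and $\kappa^{++}$ correctly. There is a set $\mathcal F$ of $\kappa^+$ functions from $\kappa$ to $V_\kappa$ such that, for every $g:\kappa\to V_\kappa$, some $f\in\mathcal F$ satisfies $g(\rho)\in f[\rho^{++}]$ for $U$-almost all $\rho$.
\end{lem}
\begin{proof}
The first statement holds because $\mathcal P(\kappa)\subseteq M$ and both $V$ and $M$ satisfy $2^\kappa=\kappa^{++}$. It follows that $k$ fixes $\kappa^+$ and $\kappa^{++}$, as well as every ordinal up to $\kappa$. The critical point of $k$, if there is one, is a cardinal of $M$, and so $k$ fixes every $\alpha<\kappa^{++}$.

Let $g:\kappa\to\kappa$. Then $k([g])<j_0(\kappa)$. Since $j_0$ is an extender embedding, $k([g])=j_0(f)(\alpha)$ for some $f:\kappa\to\kappa$ in $V_0$ and some $\alpha<\kappa^{++}$. But $j_0(f)(\alpha)=k(j(f)(\alpha))$, and so $[g]=j(f)(\alpha)$. By \L o\'s's Theorem, $g(\rho)\in f[\rho^{++}]$ for $U$-almost all $\rho$. There are $\kappa^+$ such functions $f$ in $V_0$, and composing them with $b$ gives $\mathcal F$.
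\end{proof}

For $\rho\in I$, let $C_\rho$ be the L\'evy collapse $\col(\rho^{+3},{<}\kappa)$, and let $C=[\rho\mapsto C_\rho]$. Every antichain of $C_\rho$ is an element of $V_\kappa$. So every maximal antichain of $C$ in $M$ belongs to one of the $\kappa^+$ sets $j(f)[\kappa^{++}]\in M$, where $f\in\mathcal F$. In $M$, the forcing $C$ is closed under unions of chains of length at most $\kappa^{++}$, and so the maximal antichains in any one of these sets can be met by a single extension of a given condition. Since $M$ is closed under $\kappa$-sequences, we can build a chain of conditions of length $\kappa^+$ that generates an $M$-generic filter $K\subseteq C$. Any $\kappa$ members of $K$ have a common extension in $K$.

\subsection{The forcing}

We use Prikry forcing with interleaved collapses, guided by $K$. A \emph{stem of length $n$} is a sequence
\[
s=(f_0,\rho_0,f_1,\ldots,\rho_{n-1},f_n),
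\]
where $\rho_0<\cdots<\rho_{n-1}$ belong to $I$, $f_0\in\col(\omega,{<}\kappa)$, and, for $i<n$, $f_{i+1}\in C_{\rho_i}$ and $f_i\in V_{\rho_i}$. An \emph{upper part} is a function $H$ such that $\dom H\subseteq I$, $\dom H\in U$, $H(\rho)\in C_\rho$ for all $\rho\in\dom H$, and $[H]\in K$. A condition is a pair $(s,H)$ consisting of a stem and an upper part. It is extended by $(s',H')$ if:
\begin{itemize}
\item $s'$ is obtained from $s$ by extending the $f_i$ and appending finitely many pairs $(\rho,f)$ with $\rho\in\dom H$ and $f\supseteq H(\rho)$;
\item whenever $\rho\in\dom H'$ and $s'\in V_\rho$, we have $\rho\in\dom H$ and $H'(\rho)\supseteq H(\rho)$.
\end{itemize}
Conditions with the same stem are compatible, and so the forcing has the $\kappa^+$-chain condition.

Suppose that upper parts $H_x$ are given for $x$ in a subset of $V_\kappa$. Taking a common extension of the $[H_x]$ in $K$, and then a diagonal intersection, we obtain an upper part $H$ such that $\rho\in\dom H_x$ and $H(\rho)\supseteq H_x(\rho)$ whenever $\rho\in\dom H$ and $x\in V_\rho$. We say that $H$ \emph{diagonalises} the $H_x$.

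Let $G$ be generic over $V$. The stems in $G$ determine a sequence $(\rho_n)_{n<\omega}$ cofinal in $\kappa$, and filters $g_0\subseteq\col(\omega,{<}\rho_0)$ and $g_{n+1}\subseteq\col(\rho_n^{+3},{<}\rho_{n+1})$. By density, every set in $U$ contains almost all $\rho_n$, and each product $g_0\times\cdots\times g_n$ is generic over $V$. A stem of length $n$ is \emph{true} if its cardinals are $\rho_0,\ldots,\rho_{n-1}$ and $f_i\in g_i$ for all $i\leq n$. Such a stem lies in $V_{\rho_n}$. Here and below, the sets $V_\rho$ are those of the ground model.

The next lemma is a form of the Prikry property. We prove it since the precise statement matters.

\begin{lem}\label{prikry}
Let $y:\kappa\to\kappa$ belong to $V[G]$. Then there are $m<\omega$, an upper part $H^0$, and a partial function $F\in V$ from pairs $(s,\xi)$, with $s$ a stem and $\xi<\kappa$, to $\kappa$, such that the following hold for all $n>m$ and $\xi<\rho_n$:
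\begin{enumerate}
\item[\rm (i)] if $s$ is a true stem of length $n$ and $F(s,\xi)$ is defined, then $F(s,\xi)=y(\xi)$;
\item[\rm (ii)] if $y(\xi)<\rho_n$, then $F(s,\xi)$ is defined for some true stem $s$ of length $n$;
\item[\rm (iii)] if also $\xi<\rho_{n-1}$, then the stem in {\rm(ii)} can be chosen with last entry $H^0(\rho_{n-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a name $\dot y$ for $y$ that is forced to be a function from $\kappa$ to $\kappa$. Put $F(s,\xi)=\eta$ if some condition with stem $s$ forces $\dot y(\xi)=\eta$. There is at most one such $\eta$, and the value persists when the collapsing conditions in $s$ are extended.

For $\rho\in I$, let $E_\rho$ be the set of $f\in C_\rho$ with the following property: for all stems $s\in V_\rho$ and all $\xi<\rho$, if $F(s\cat(\rho,f'),\xi)$ is defined for some $f'\supseteq f$, then it is defined for $f'=f$. This is an intersection of $\rho$ dense open subsets of $C_\rho$, and so it is dense. Since $K$ is generic over $M$, there is an upper part $H^0$ with $H^0(\rho)\in E_\rho$ for all $\rho\in\dom H^0$.

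We choose an upper part $H_x$ for each pair $x=(s,\xi)$. If $F(x)$ is defined, then let $(s,H_x)$ force $\dot y(\xi)=F(x)$. Otherwise, let $B_x$ be the set of $\rho\in\dom H^0$ such that $s\in V_\rho$ and $F(s\cat(\rho,H^0(\rho)),\xi)$ is defined and less than $\rho$. We claim that $B_x\notin U$. If $B_x\in U$, then by normality this value is a constant $\eta$ on some $B\in U$. For each $\rho\in B$, choose an upper part $H^\rho$ witnessing this. Let $H'$ diagonalise the $H^\rho$, with $\dom H'\subseteq B$ and $H'(\rho)\supseteq H^0(\rho)$ for all $\rho\in\dom H'$. Every extension of $(s,H')$ with a longer stem extends some $(s\cat(\rho,H^0(\rho)),H^\rho)$. So $(s,H')$ forces $\dot y(\xi)=\eta$, although $F(x)$ is undefined. This proves the claim, and we let $H_x$ be the restriction of $H^0$ to the complement of $B_x$.

Let $H$ diagonalise the $H_x$ and extend $H^0$ pointwise on its domain. By density, $(s_0,H)\in G$ for some stem $s_0$; let $m$ be its length. Then $\rho_n\in\dom H$ and $H(\rho_n)\in g_{n+1}$ for all $n\geq m$.

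{\bf (i).} Here $x=(s,\xi)\in V_{\rho_n}$. Choose $q\in G$ extending $(s_0,H)$, whose stem has length greater than $n$ and extends the collapsing conditions in $s$. Since $H$ diagonalises the $H_x$, the condition $q$ extends $(s,H_x)$. Hence $y(\xi)=F(x)$.

{\bf (ii) and (iii).} Suppose that $s\cat(\rho,f)$ is a true stem of length $l>m$, that $\xi<\rho$, and that $F(s\cat(\rho,f),\xi)$ is defined. Both $f$ and $H^0(\rho)$ lie in $g_l$, and so they are compatible. Since $H^0(\rho)\in E_\rho$, it follows that $F(s\cat(\rho,H^0(\rho)),\xi)$ is defined. Thus (iii) follows from (ii).

By genericity, there is a least $l\geq n$ such that $F(\cdot,\xi)$ is defined at a true stem of length $l$. Suppose that $l>n$, and put $\rho=\rho_{l-1}\geq\rho_n$. By the previous paragraph we may take this stem to be $s\cat(\rho,H^0(\rho))$, and by (i) the value is $y(\xi)<\rho$. By the minimality of $l$, $F$ is undefined at $x=(s,\xi)$, and so $\rho\in B_x$. But $\rho\in\dom H$ and $x\in V_\rho$, and so $\rho\in\dom H_x$. This contradicts the choice of $H_x$.
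\end{proof}

From now on we work in $V[G]$, and use the notation of Section \ref{inverses} with $\lambda=\kappa$.

\begin{lem}\label{model}
In $V[G]$, the cardinal $\lambda$ equals $\aleph_\omega$ and is a strong limit, $2^\lambda=\lambda^{++}$, and \eqref{arith} and \eqref{cover} hold.
\end{lem}
\begin{proof}
Applying Lemma \ref{prikry}(i) and (ii) to characteristic functions shows that every bounded subset of $\kappa$ lies in some $V[g_0\times\cdots\times g_n]$. So cardinals and powers below $\kappa$ are computed by finite products of L\'evy collapses. This gives
\[
\rho_0=\aleph_1,\qquad\rho_{n+1}=\rho_n^{+4},\qquad 2^{<\rho_n}=\rho_n,\qquad\sigma_n=\rho_n^{++}=(\rho_n^{++})^V.
\]
Hence $\lambda=\aleph_\omega$ is a strong limit and \eqref{arith} holds. The forcing has size $\kappa^{++}$ and the $\kappa^+$-chain condition, and so it preserves $\kappa^+$, $\kappa^{++}$, and the equation $2^\kappa=\kappa^{++}$.

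For $f\in\mathcal F$, let $D^f_n$ be the set of ordinals less than $\rho_{n+1}$ that belong to a member of $f[\rho_n^{++}]$ of size at most $\rho_n$. Then $|D^f_n|\leq\sigma_n$. Let $y\in\prod_n\rho_{n+1}$, extend it by zeros to $\kappa$, and apply Lemma \ref{prikry}. Working in $V$, let $\Phi(\rho)$ be the set of all values $F(s\cat(\rho,H^0(\rho)),\xi)$ with $s\in V_\rho$ and $\xi<\omega$. Then $|\Phi(\rho)|\leq\rho$, and Lemma \ref{prikry}, applied with $n+1$ in place of $n$, shows that $y(n)\in\Phi(\rho_n)$ for almost all $n$. By Lemma \ref{width}, there is $f\in\mathcal F$ such that $\Phi(\rho_n)\in f[\rho_n^{++}]$ for almost all $n$. Hence $y(n)\in D^f_n$ for almost all $n$. Since $|\Omega_{n+1}|=\rho_{n+1}$, this proves \eqref{cover}.
\end{proof}

\subsection{Generating sets}

Let $\mathcal A$ be the set of those subsets of $\lambda$ that belong to $V$. It has cardinality $\lambda^{++}$.

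\begin{lem}\label{jonsson}
There is a set $N_1\subseteq\Omega^\Omega$ of size $\lambda$ such that every subsemigroup $T$ containing $N_1$, and containing $k_A$ for $\lambda^{++}$ of the sets $A\in\mathcal A$, contains $k_A$ for all $A\in\mathcal A$.
\end{lem}
\begin{proof}
We use the standard construction of J\'onsson algebras on successor cardinals. Working in $V$, for each $\rho\in I$, identify $\mathcal P(\rho)$ with $\rho^{++}$ in such a way that $\{\xi\}$ corresponds to $\xi$ for all $\xi<\rho$. For each $\alpha<\rho^{++}$, fix a bijection $\pi_\alpha:|\alpha|\to\alpha$. Define binary operations on $\mathcal P(\rho)$ by $u_\rho(\alpha,\beta)=\pi_\alpha(\beta)$ and $v_\rho(\alpha,\beta)=\pi_\alpha^{-1}(\beta)$, with value $0$ where these are undefined. In the ultrapower we obtain an identification of $\mathcal A$ with $\kappa^{++}$, and operations $u$ and $v$ on $\mathcal A$, of the same form. Since $A=[\rho\mapsto A\cap\rho]$, it follows that, for all $A,B\in\mathcal A$,
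\begin{equation}\label{los}
u(A,B)\cap\rho_n=u_{\rho_n}(A\cap\rho_n,\,B\cap\rho_n)\quad\text{for almost all }n,
\end{equation}
and similarly for $v$.

Let $N_1$ consist of the following mappings, each extended arbitrarily to $\Omega$:
\begin{itemize}
\item $k_{\{\xi\}}$ for all $\xi<\lambda$;
\item $\hat u:((w,A'),B')\mapsto(w,\,u_\rho(A',B'\cap\rho))$, where $\rho=\rho_{\ell(w)}$, and the analogous mapping $\hat v$;
\item for all $m<\omega$ and $E\subseteq\rho_m$, the mapping $c_{m,E}$ that sends $(w,A')$ to $(w,E\cap\rho_{\ell(w)})$ if $\ell(w)\leq m$, and fixes $(w,A')$ otherwise.
\end{itemize}
By \eqref{los}, $k_{u(A,B)}=k_Ak_B\,\hat u\,c_{m,E}$ for $m$ sufficiently large and $E=u(A,B)\cap\rho_m$. The same holds for $v$. Hence $X=\set{A\in\mathcal A}{k_A\in T}$, regarded as a subset of $\lambda^{++}$, is closed under $u$ and $v$. It also contains every $\xi<\lambda$ and has size $\lambda^{++}$.

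Choose $\alpha\in X$ with $|X\cap\alpha|=\lambda^+$. Applying $\pi_\alpha^{-1}$ to $X\cap\alpha$ shows that $X\cap\lambda^+$ is unbounded in $\lambda^+$. If $\beta\in X\cap\lambda^+$, then the domain of $\pi_\beta$ is contained in $X$, and so $\beta\subseteq X$. Thus $\lambda^+\subseteq X$. The same argument now gives $\beta\subseteq X$ for every $\beta\in X$, and so $X=\lambda^{++}$.
\end{proof}

\begin{lem}\label{generate}
There is a set $N_2\subseteq\Omega^\Omega$ of size $\lambda$ such that $N_2\cup\set{k_A}{A\in\mathcal A}$ generates $\Omega^\Omega$.
\end{lem}
\begin{proof}
Call $y:\lambda\to\lambda$ \emph{bounded} if it maps each $\rho_n$ into itself. For every $m<\omega$ and every $t:\rho_m\to\rho_m$, fix $d_t\in\Omega^\Omega$ that acts as follows on the pairs $(\xi,A')$ with $\xi<\lambda$ and $A'\subseteq\rho_{\ell(\xi)}$. If $\xi<\rho_m$, then the image is $t(\xi)$. Otherwise, the image is the unique $\eta$ such that $(s,\xi,\eta)\in b[A']$ for some true stem $s$ of length $\ell(\xi)$, provided that there is a unique such $\eta$. There are $\lambda$ mappings $d_t$.

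Let $y$ be bounded, and let $F$ and $m$ be given by Lemma \ref{prikry}. Regard $F$ as a set of triples in $V_\kappa$, and put $A=b^{-1}[F]\in\mathcal A$ and $t=y|_{\rho_m}$. Since $b[A\cap\rho_n]=F\cap V_{\rho_n}$, parts (i) and (ii) of that lemma show that $k_Ad_t$ agrees with $y$ on $\lambda$.

Fix $q\in\Omega^\Omega$ that sends the ordinal $\omega\cdot\xi+n$ to $\rho_n+\xi$ for all $\xi<\lambda$ and $n<\omega$. Let $g:\lambda\to\lambda$ be arbitrary, and let $n(\xi)$ be the least $n$ such that $\xi<\rho_n$ and $\xi g<\rho_n$. Let $y_1$ send $\xi$ to $\omega\cdot\xi+n(\xi)$. The ordinals $\rho_{n(\xi)}+\xi$ are distinct, and we let $y_2$ send $\rho_{n(\xi)}+\xi$ to $\xi g$ and all other ordinals to $0$. Then $y_1$ and $y_2$ are bounded and $g=y_1qy_2$.

It therefore suffices to let $N_2$ consist of the mappings $d_t$, the mapping $q$, a bijection from $\Omega$ to $\lambda$, and an extension to $\Omega$ of its inverse.
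\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
By Lemma \ref{model}, $V[G]$ has the stated cardinal arithmetic, and the results of Section \ref{inverses} apply. Suppose that $S$ is a proper subsemigroup of $\Omega^\Omega$ that lies in no maximal subsemigroup. By Corollary \ref{keys}, there are $f$ and $g$ such that $\genset{S,f,g}$ contains $k_A$ for $\lambda^{++}$ of the sets $A\in\mathcal A$. By Lemmas \ref{jonsson} and \ref{generate}, $\genset{S,f,g,N_1,N_2}=\Omega^\Omega$. So $S$ has relative rank at most $\lambda$, and hence finite relative rank by Lemma \ref{rank}. This contradicts Proposition \ref{known}(i).
\end{proof}

\section{A negative answer -- the proof of Theorem \ref{negative}}\label{proof_negative}

In this section $\Omega$ is any set of singular cardinality $\lambda$. A set is \emph{large} if it has size $\lambda$, and \emph{small} if it has size less than $\lambda$. The construction will be used again in Section \ref{proof_group}, and so we let $\M$ be either $\Omega^\Omega$ (the \emph{monoid case}) or $\sym(\Omega)$ (the \emph{group case}). A \emph{subalgebra} is a submonoid or a subgroup, respectively, and $\genset{\cdot}$ now denotes the subalgebra generated.

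\begin{de}\label{independent}
Let $N$ be a subalgebra of $\M$ and let $X\subseteq\Omega$ be large. An \emph{$N$-independent system in $X$} consists of an increasing sequence $(\Gamma_i)_{i<\cf\lambda}$ of small infinite sets with union $\Omega$, and sets $Z_i\subseteq X\cap(\Gamma_{i+1}\setminus\Gamma_i)$ with $|Z_i|=|\Gamma_i|$, such that for all $u,v\in N$ the following holds for all sufficiently large $i$:
\begin{equation}\label{indep}
\text{if $z\in Z_i$, $z'\in(\Gamma_i\cup Z_i)\setminus\{z\}$, and $zu=z'v$, then $u$ is constant on $Z_i$.}
\end{equation}
\end{de}

\begin{prop}\label{criterion}
Suppose that $2^\lambda$ is regular, and that there is an $N$-independent system in every large subset of $\Omega$ for every subalgebra $N$ with $|N|<2^\lambda$. Then some proper subalgebra of $\M$ is contained in no maximal subalgebra.
\end{prop}

We require three lemmas. Given an independent system, the \emph{level} of $y\in\Omega$ is the least $i$ such that $y\in\Gamma_i$. We fix injections $e_0,e_1:\Omega\to X$ with disjoint images that send the points of level $i$ into $Z_i$. If $T\subseteq\M$ and $P$ is large, then a mapping $p$ is \emph{$T$-free on $P$} if $\set{x\in P}{xp=xt}$ is small for all $t\in T$.

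\begin{lem}\label{promise}
If there is an $N$-independent system, then some involution in $\sym(\Omega)$ is $N$-free on a large set.
\end{lem}
\begin{proof}
Let $p$ interchange $ye_0$ and $ye_1$ for all $y$, and fix all other points. Let $u\in N$. By \eqref{indep} with $v=1$, if $i$ is sufficiently large and $u$ agrees with $p$ at a point of $Z_i\cap\Omega e_0$, then $u$ is constant on $Z_i$, and so there is only one such point. Hence $p$ is $N$-free on $\Omega e_0$.
\end{proof}

Now suppose that $g,h\in N$ and that $h$ is injective on $X$. We refer to $1$, $g$, $e_0$, $e_0h$, $e_1$, $e_1h$ as \emph{ports}, and treat them as six distinct symbols. The last four are \emph{inner}. If $\alpha$ and $\beta$ are ports and $\alpha$ is injective, then $[\alpha,\beta]$ is the partial mapping $y\alpha\mapsto y\beta$ $(y\in\Omega)$. The \emph{bridges} are
\begin{equation}\label{bridges}
[1,e_0],\qquad[e_0h,e_1],\qquad[e_1h,g],
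\end{equation}
together with their inverses in the group case. Note that
\begin{equation}\label{product}
[1,e_0]\,h\,[e_0h,e_1]\,h\,[e_1h,g]=g.
\end{equation}
If $T$ is a subalgebra, then let $\widehat T$ consist of those elements of $\M$ that agree, on each part of some partition of $\Omega$ into finitely many sets, with a product of bridges and elements of $T$. This is again a subalgebra.

\begin{lem}\label{preserve}
Let $T\subseteq N$ be a subalgebra such that either:
\begin{enumerate}
\item[\rm (a)] $h$ is $T$-free on $X$; or
\item[\rm (b)] $g\in T$, and there are $t,t'\in T$ such that $xh=xt$ and $xht'=x$ for all $x\in X$.
\end{enumerate}
If an involution $p\in N$ is $T$-free on $P$, then $p$ is $\widehat T$-free on $P$.
\end{lem}
\begin{proof}
In case (b), every bridge is a restriction of a product of elements of $T$ and the four partial mappings $[1,e_r]$ and $[e_r,1]$, where $r=0,1$. In this case we use these four as the bridges instead. In either case, every bridge has an inner port, and every inner port belongs to only one bridge up to inversion.

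Suppose that the conclusion fails. Then $p$ agrees on a large set $Y\subseteq P$ with a product
\[
t_0b_1t_1\cdots b_kt_k,
\]
where $t_j\in T$ and each $b_j=[\alpha_j,\beta_j]$ is a bridge. Choose $k$ as small as possible. Since $p$ is $T$-free, $k\geq1$. When the product is applied to $x\in Y$, the bridge $b_j$ sends $y_j\alpha_j$ to $y_j\beta_j$ for a unique $y_j=y_j(x)$. Since $y_j(x)$ determines $xp$, each function $y_j$ is injective on $Y$. Put $u_j=t_j$ for $1\leq j<k$ and $u_k=t_kpt_0$. With indices taken modulo $k$,
\begin{equation}\label{cycle}
y_j\beta_ju_j=y_{j+1}\alpha_{j+1}\qquad(1\leq j\leq k).
\end{equation}

Let $i(x)$ be the largest level of any $y_j(x)$. After shrinking $Y$, we may assume that the set $J$ of those $j$ for which $y_j(x)$ has level $i(x)$ does not depend on $x$. For every $i_0<\cf\lambda$, the set of $x$ with $i(x)\leq i_0$ is small. So we may also assume that \eqref{indep} holds at $i=i(x)$ for all $u$ and $v$ among the mappings $1,g,h,u_j,gu_j,hu_j$. Note that all the points $y_j$, $y_je_0$, and $y_je_1$ lie in $\Gamma_i\cup Z_i$.

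Call $j$ a \emph{link} if $j\in J$ and $\beta_j$ is inner, or if $j+1\in J$ and $\alpha_{j+1}$ is inner. There is at least one link. We claim that, after a small set is removed from $Y$, every link $j$ satisfies
\begin{equation}\label{link}
y_j=y_{j+1}\quad\text{and}\quad\beta_j,\alpha_{j+1}\in\{e_r,e_rh\}\text{ for a single }r.
\end{equation}
Write \eqref{cycle} as $zu=z'v$, where $z\in\{y_j,y_je_0,y_je_1\}$, $z'\in\{y_{j+1},y_{j+1}e_0,y_{j+1}e_1\}$, $u\in\{u_j,gu_j,hu_j\}$, and $v\in\{1,g,h\}$ are read off from the ports. Since $j$ is a link, $z\in Z_i$ or $z'\in Z_i$. If $z=z'$, then \eqref{link} holds, because $Z_i\cap\Gamma_i=\emptyset$ and $e_0$ and $e_1$ have disjoint images. Suppose that $z\neq z'$. If $z'\in Z_i$, then $v\in\{1,h\}$ is constant on $Z_i$ by \eqref{indep}, which is impossible. So $z\in Z_i$ and $u$ is constant on $Z_i$. Then $y_{j+1}(x)$, and hence $x$, is determined by $i(x)$. This happens for at most $\cf\lambda$ points $x$, which proves the claim. In particular, $j,j+1\in J$ for every link $j$.

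Suppose that $\beta_j=\alpha_{j+1}$ for some link $j$. If $j<k$, then $b_{j+1}=b_j^{-1}$, and deleting $b_jt_jb_{j+1}$ does not change the product on $Y$. This contradicts the choice of $k$. If $j=k$, then $xt_0=y_1\alpha_1=y_k\beta_k$, and so $xp=xt_0t_k$ for all $x\in Y$. This contradicts the $T$-freeness of $p$. In case (b) there are no other kinds of link, and so the proof is complete in that case.

In case (a), it follows that $\{\beta_j,\alpha_{j+1}\}=\{e_r,e_rh\}$ for every link $j$. Suppose that $j<k$. If $\beta_j=e_r$, then $h$ agrees with $t_j$ at all the points $y_j(x)e_r$. If $\beta_j=e_rh$, then we are in the group case, and $h$ agrees with $t_j^{-1}$ at these points. They form a large subset of $X$, and so both possibilities contradict (a). Hence $k$ is the only link.

One of $e_r$ and $e_rh$ is a port of $[e_0h,e_1]$, and so $b_k$ or $b_1$ is this bridge or its inverse. Both of its ports are inner, and so $k-1$ or $1$ is a link, modulo $k$. Therefore $k=1$ and $\{\alpha_1,\beta_1\}=\{e_0h,e_1\}$, which contradicts \eqref{link}.
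\end{proof}

Next we replace the bridges by elements of $\M$. In the monoid case, let $Q=\emptyset$, call every $g\in\M$ a \emph{target}, and put $g^*=g$.

In the group case, fix a moiety $\Sigma$, and refer to $\Sigma$ and $\Omega\setminus\Sigma$ as the \emph{halves}. Let $Q$ consist of an involution $\sigma$ interchanging the halves, an involution $\tau$ with support $\Sigma$, and an element given by Proposition \ref{known}(iv). A \emph{target} is a permutation $g$ with $\Sigma g\subseteq\Sigma$, and $g^*=g^{-1}\tau g$. The elements $g^*$ are precisely the involutions in $\sym(\Sigma)$ with large support. They generate $\sym(\Sigma)$, since every element of a proper normal subgroup of $\sym(\Sigma)$ has small support \cite{Baer}.

In both cases, therefore, $\M$ is generated by $Q$ and the elements $g^*$. We call a pair $(h,X)$ \emph{admissible} if $h\in\M$ is injective on the large set $X$ and, in the group case, each of $X$ and $Xh$ is contained in a half.

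\begin{lem}\label{realise}
Suppose that $g\in N$ is a target, that $h\in N$, that $(h,X)$ is admissible, and that an $N$-independent system in $X$ is given. Then there are $a_1,a_2,a_3\in\M$ such that $g^*\in\genset{Q,a_1,a_2,a_3,h}$, and such that $a_1,a_2,a_3\in\widehat T$ for every subalgebra $T$ containing $Q$.
\end{lem}
\begin{proof}
In the monoid case, extend each of the three mappings in \eqref{bridges} by the identity, and use \eqref{product}.

In the group case, let $\varphi$ be one of the three mappings $y\alpha\mapsto y\beta$ in \eqref{bridges}, restricted to $y\in\Sigma$. Its domain and image are each contained in a half. Choose $\varepsilon\in\{1,\sigma\}$ so that the domain and image of $\varphi\varepsilon$ lie in different halves. Then $\varphi\varepsilon\cup(\varphi\varepsilon)^{-1}$, extended by the identity, is an involution, and its product with $\varepsilon$ extends $\varphi$. Let $a_1,a_2,a_3$ be the permutations obtained in this way. By \eqref{product}, $c=a_1ha_2ha_3$ agrees with $g$ on $\Sigma$, and so $c^{-1}\tau c=g^*$.
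\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $\theta=2^\lambda$ and $\M=\set{m_\delta}{\delta<\theta}$. List in order type $\theta$ all the quadruples $(r,g,h,X)$ in which $r<\theta$, $g$ is a target, and $(h,X)$ is admissible, so that each occurs cofinally often.

We construct an increasing sequence of sets $A_\beta\subseteq\M$ of size less than $\theta$, involutions $p_\beta$, and large sets $P_\beta$, for $\beta<\theta$. For $\gamma\leq\beta$, write
\[
T^\beta_\gamma=\genset{Q\cup A_\beta\cup\set{m_\delta,p_\delta}{\delta<\gamma}}.
\]
We ensure that $p_\gamma$ is $T^\beta_\gamma$-free on $P_\gamma$ whenever $\gamma\leq\beta$. Let $A_0=\emptyset$ and take unions at limit ordinals. At stage $\beta$, use Lemma \ref{promise} to choose $p_\beta$ and $P_\beta$ so that $p_\beta$ is $T^\beta_\beta$-free on $P_\beta$. Then consider the $\beta$th quadruple $(r,g,h,X)$. Suppose that $r\leq\beta$, that $T^\beta_\gamma$ satisfies Lemma \ref{preserve}(a) for all $\gamma<r$, and that $T^\beta_r$ satisfies Lemma \ref{preserve}(b). In this case, apply Lemma \ref{realise} with $N=\genset{T^\beta_\beta,p_\beta,h}$, and put $A_{\beta+1}=A_\beta\cup\{a_1,a_2,a_3\}$. Every $T^\beta_\gamma$ with $\gamma\leq\beta$ satisfies (a) or (b), and so Lemma \ref{preserve} shows that $p_\gamma$ is $T^{\beta+1}_\gamma$-free on $P_\gamma$. In every other case put $A_{\beta+1}=A_\beta$.

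Let $S_\gamma=\bigcup_{\beta\geq\gamma}T^\beta_\gamma$. These subalgebras form a chain with union $\M$. Moreover, $p_\gamma\in S_{\gamma+1}$, and $p_\gamma$ is $S_\gamma$-free on $P_\gamma$. In particular, $S_0$ is proper. Suppose that $T$ is a subalgebra containing $S_0$, and that $\genset{T,f}=\M$ for some $f$. We show that $f\in T$, and hence that $T$ is not a maximal subalgebra.

Choose finitely many targets $g_1,\ldots,g_n$ with $f\in\genset{Q,g_1^*,\ldots,g_n^*}$, and choose $\gamma$ such that $f,g_1,\ldots,g_n\in S_\gamma$. Then $p_\gamma=h_1\cdots h_k$ for some $h_1,\ldots,h_k\in T\cup S_\gamma$. Each product $h_1\cdots h_i$ is injective. Let $r$ be the least ordinal for which there are a large $P\subseteq P_\gamma$ and $t_1,\ldots,t_k\in S_r$ such that $h_i$ agrees with $t_i$ on $Ph_1\cdots h_{i-1}$ for all $i$. Since $p_\gamma$ is $S_\gamma$-free on $P_\gamma$, we have $r>\gamma$.

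There are $i$ and a large $X\subseteq Ph_1\cdots h_{i-1}$ such that $h_i$ is $S_\delta$-free on $X$ for all $\delta<r$. For otherwise, by shrinking $P$ once for each $i$, we could choose all the $t_i$ in some $S_\delta$ with $\delta<r$. In particular, $h_i\notin S_\gamma$, and so $h_i\in T$. After shrinking $X$, we may assume that $(h_i,X)$ is admissible. The element
\[
t'=t_{i+1}\cdots t_k\,p_\gamma\,t_1\cdots t_{i-1}
\]
belongs to $S_r$, and $xh_it'=x$ for all $x\in X$.

For each $j\leq n$, the quadruple $(r,g_j,h_i,X)$ is considered at some stage $\beta\geq r$ with $g_j,t_i,t'\in T^\beta_r$. Lemma \ref{realise} is applied at that stage, and so $g_j^*\in\genset{S_0,h_i}\subseteq T$. Hence $f\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
A maximal subsemigroup of $\Omega^\Omega$ that contains the identity is a maximal submonoid. So, by Proposition \ref{criterion}, it suffices to find an $N$-independent system in $X$ when $N$ is a submonoid of size at most $\lambda$ and $X$ is large.

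Write $N$ and $\Omega$ as increasing unions of small sets $N_i$ and $\Delta_i$, for $i<\cf\lambda$, where $\Delta_i$ is infinite and $|N_i|\leq|\Delta_i|$. At step $i$, put $\Gamma_i=\Delta_i\cup\bigcup_{j<i}(\Gamma_j\cup Z_j)$ and $\mu=|\Gamma_i|$. Since $\lambda$ is a singular strong limit, $(2^\mu)^+<\lambda$. By the $\Delta$-system lemma, there is $X'\subseteq X\setminus\Gamma_i$ of size $(2^\mu)^+$ and a set $R$ such that $zN_i\cap z'N_i=R$ for all distinct $z,z'\in X'$. After discarding at most $\mu$ points, we may assume that $zN_i\setminus R$ is disjoint from $\Gamma_iN_i$ for all $z\in X'$.

There are at most $2^\mu$ possibilities for the set $\set{(u,zu)}{u\in N_i,\ zu\in R}$. Let $Z_i$ consist of $\mu$ points $z\in X'$ that give the same set. If $u,v\in N_i$ and $zu=z'v$, with $z$ and $z'$ as in \eqref{indep}, then $zu\in R$, and so $u$ is constant on $Z_i$.
\end{proof}

\section{The symmetric group -- the proof of Theorem \ref{group}}\label{proof_group}

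By Proposition \ref{criterion}, in the model of Theorem \ref{positive} independent systems do not always exist for submonoids of size $\lambda^+$. The next lemma shows that they do exist for groups of this size.

\begin{lem}\label{group_indep}
Let $\lambda=|\Omega|$ be a strong limit cardinal that is the supremum of regular cardinals $\aleph_1<\mu_0<\mu_1<\cdots$. Suppose that any $\lambda^+$ elements of $\prod_n\mu_n$ have an upper bound in $\prod_n\mu_n$ modulo finite sets. If $N$ is a subgroup of $\sym(\Omega)$ with $|N|\leq\lambda^+$ and $X\subseteq\Omega$ is large, then there is an $N$-independent system in $X$.
\end{lem}
\begin{proof}
Identify $\Omega$ with $\lambda$ so that $X$ contains every limit ordinal, and put $\mu_{-1}=0$. For $u\in N$, let $C^n_u$ be the set of limit ordinals $\delta$ with $\mu_{n-1}<\delta<\mu_n$ such that $\xi u<\delta$ whenever $\xi<\delta$ and $\xi u<\mu_n$. This is a club in $\mu_n$. Let $N=\set{u_\alpha}{\alpha<\lambda^+}$. Every $\alpha<\lambda^+$ is the union of an increasing sequence of sets whose $n$th term has size less than $\mu_n$. So we can choose by recursion clubs $D^n_\alpha\subseteq C^n_{u_\alpha}$ such that
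\begin{equation}\label{decreasing}
\text{if $\beta<\alpha$, then $D^n_\alpha\subseteq D^n_\beta$ for almost all $n$.}
\end{equation}

Call $t\in\prod_n\mu_n$ \emph{good} if, for every $\alpha$, we have $t(n)\in D^n_\alpha$ for almost all $n$. There is a good function pointwise above any $s_0\in\prod_n\mu_n$. To see this, use the hypothesis to build a pointwise increasing sequence $(s_i)_{i<\omega_1}$ in $\prod_n\mu_n$ such that, for all $\alpha$ and $i$, the interval $[s_i(n),s_{i+1}(n))$ meets $D^n_\alpha$ for almost all $n$. For each $\alpha$, uncountably many $i$ have the same finite set of exceptions, and so the pointwise supremum of the $s_i$ is good. Hence we can choose good functions $t_\xi$, for $\xi<\lambda$, such that $t_\zeta(n)<t_\xi(n)$ whenever $\zeta<\xi<\mu_n$.

Let $m(\alpha,\xi)$ be the least $m$ such that $t_\xi(n)\in D^n_\alpha$ for all $n\geq m$. Fix $j<\omega$. Since $2^{\mu_j}<\lambda$, the restriction of $m(\alpha,\cdot)$ to $\mu_j$ is the same function for unboundedly many $\alpha<\lambda^+$. This function is constant on some $B_j\subseteq\mu_j$ of size $\mu_j$. By \eqref{decreasing}, for every $\beta<\lambda^+$ the function $m(\beta,\cdot)$ is bounded on $B_j$, say by $m_\beta(j)$. Since $2^{\aleph_0}<\lambda$, there is $m^*:\omega\to\omega$ such that $m_\beta=m^*$ for unboundedly many $\beta$.

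Choose $j_0<j_1<\cdots$ with $j_{i+1}\geq m^*(j_i)$, and put
\[
\Gamma_i=\mu_{j_i}\quad\text{and}\quad Z_i=\set{t_\xi(j_{i+1})}{\xi\in B_{j_i}}.
\]
Then $|Z_i|=|\Gamma_i|$, and $Z_i\subseteq D^{j_{i+1}}_\beta$ for all $i$ whenever $m_\beta=m^*$. It follows that $Z_i\subseteq X\cap(\Gamma_{i+1}\setminus\Gamma_i)$. By \eqref{decreasing}, for each $w\in N$ we also have $Z_i\subseteq C^{j_{i+1}}_w$ for almost all $i$.

Finally, let $u,v\in N$, and suppose that $zu=z'v$ with $z$ and $z'$ as in \eqref{indep}. The larger of $z$ and $z'$ lies in $Z_i$, and it is the image of the smaller under $w$, where $w=uv^{-1}$ or $w=vu^{-1}$. This is impossible if $Z_i\subseteq C^{j_{i+1}}_w$. So \eqref{indep} holds for almost all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
We use two results of Shelah; see \cite{She} or \cite[Chapter 24]{Jech}. Let $\mathfrak a=\set{\aleph_n}{2\leq n<\omega}$. First, since $\aleph_\omega$ is a strong limit, $\max\operatorname{pcf}(\mathfrak a)=2^{\aleph_\omega}=\aleph_{\omega+2}$. Second, by the existence of generators, the proper ideal $J_{<\aleph_{\omega+2}}[\mathfrak a]$ is generated by the finite sets and a single set $\mathfrak b$, and $\prod\mathfrak a$ is $\aleph_{\omega+2}$-directed modulo this ideal. So $\mathfrak a\setminus\mathfrak b$ is infinite, and its increasing enumeration satisfies the hypothesis of Lemma \ref{group_indep}. The theorem now follows from the group case of Proposition \ref{criterion}.
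\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer} R. Baer, Die Kompositionsreihe der Gruppe aller eineindeutigen Abbildungen einer unendlichen Menge auf sich, \emph{Studia Math.} 5 (1934), 15--17.

\bibitem{BST} J. E. Baumgartner, S. Shelah, and S. Thomas, Maximal subgroups of infinite symmetric groups, \emph{Notre Dame J. Formal Logic} 34 (1993), 1--11.

\bibitem{BenS} Y. Ben Shalom, On the Woodin construction of failure of GCH at a measurable cardinal, arXiv:1706.08143.

\bibitem{Cum} J. Cummings, Iterated forcing and elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

\bibitem{EMP} J. East, J. D. Mitchell, and Y. P\'eresse, Maximal subsemigroups of the semigroup of all mappings on an infinite set, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1911--1944.

\bibitem{Gav} G. P. Gavrilov, On functional completeness in countable-valued logic, \emph{Problemy Kibernet.} 15 (1965), 5--64.

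\bibitem{Git89} M. Gitik, The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$, \emph{Ann. Pure Appl. Logic} 43 (1989), 209--234.

\bibitem{Git91} M. Gitik, The strength of the failure of the singular cardinal hypothesis, \emph{Ann. Pure Appl. Logic} 51 (1991), 215--240.

\bibitem{GS} M. Goldstern and S. Shelah, Clones from creatures, \emph{Trans. Amer. Math. Soc.} 357 (2005), 3525--3551.

\bibitem{HP} M. Hampenberg and Y. P\'eresse, Maximal subsemigroups of infinite symmetric inverse monoids, arXiv:2509.08468.

\bibitem{HRH} J. M. Howie, N. Ru\v skuc, and P. M. Higgins, On relative ranks of full transformation semigroups, \emph{Comm. Algebra} 26 (1998), 733--748.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{MN} H. D. Macpherson and P. M. Neumann, Subgroups of infinite symmetric groups, \emph{J. London Math. Soc.} (2) 42 (1990), 64--84.

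\bibitem{MP} H. D. Macpherson and C. E. Praeger, Maximal subgroups of infinite symmetric groups, \emph{J. London Math. Soc.} (2) 42 (1990), 85--92.

\bibitem{Mag} M. Magidor, On the singular cardinals problem I, \emph{Israel J. Math.} 28 (1977), 1--31.

\bibitem{Pin} M. Pinsker, Maximal clones on uncountable sets that include all permutations, \emph{Algebra Universalis} 54 (2005), 129--148.

\bibitem{She} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
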